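# Black Hole Entropy from Causal Links, to Logarithmic Accuracy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a weighted count of the causal links that cross a horizon near a null or spacelike hypersurface, and we prove that it recovers the horizon area from a single sprinkled causal set in any dimension. In four dimensions, let $S$ be the area in causal set units. The mean absolute error of the count is $O(S^{1/(s+1)})$ for every $s\ge1$ if the geometry is smooth, and $O(\log^5S)$ if it is analytic, as for a Kerr black hole. Earlier horizon molecule counts have errors of order $\sqrt S$. We also show that no procedure can improve the exponent $1/(s+1)$ given bounds on $s$ derivatives, and that an error of order $\log S$ is unavoidable in the analytic case. Neither symmetry nor equilibrium is assumed.

## 1 Introduction

If spacetime is a causal set, the entropy of a black hole ought to be legible in the order relation. Dou and Sorkin [1] proposed to read it off by counting links that straddle the horizon near a hypersurface $\Sigma$. For null $\Sigma$ in two dimensionally reduced models they found the mean value $\pi^2/6$. For four dimensions they anticipated a mean proportional to $S=A/l^2$, where $A$ is the area and $l$ the discreteness length. They expected corrections of order $\sqrt S$, and observed that the statistical fluctuations would be just as large.

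Their links were later found to give a divergent count above two dimensions (see the review [2]). Barton, Counsell, Dowker, Gould, Jubb and Taylor [3] obtained an area law in all dimensions by counting different links, for spacelike $\Sigma$. They also computed the first correction to the mean, which in four dimensions is of order $\sqrt S$. Machet and Wang [4] argued that these molecules acquire nonlocal curvature terms when $\Sigma$ is null. Homšak and Veroni [5] studied related molecules in sprinklings of Schwarzschild spacetime.

An uncertainty of $\sqrt S$ is what one expects of the number of molecules in an open volume of gas. For a black hole, however, it is enormous: a stellar black hole has $S\sim10^{77}$. One may ask whether this uncertainty belongs to the causal set itself or only to the way the counting has been done.

We will show that it belongs to the counting. We define a signed count of links that reduces to that of [3] in a special case, but remains local and has the same coefficient for every nowhere timelike $\Sigma$. Averaging it over coarse-grainings suppresses its fluctuations, and combining several coarse-graining scales cancels its curvature corrections to any order. In an analytic four dimensional spacetime, the remaining error is a power of $\log S$.

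Several ingredients have precedents. Damping fluctuations with an intermediate length scale is due to Sorkin [6]. The use of a third element in a horizon molecule was suggested in [1]. Interval counts to anchor elements serve as local coordinates in, for example, [7]. Richardson extrapolation is classical, as is the two-point method for statistical lower bounds [8].

## 2 Counting Links

A *causet* is a locally finite partially ordered set [9]. We write $x\prec y$ for the strict order and call $y$ a *successor* of $x$. The relation is a *link* if no element lies between the two. A *sprinkling* $\mathcal C$ is a Poisson process of density $\rho=l^{-d}$ in a spacetime, ordered causally. We measure lengths in a fixed macroscopic unit, take $\rho$ large, and put $\Lambda=\log\rho$. Angular brackets denote expectation values.

Let $(M,g_0)$ be a smooth, globally hyperbolic spacetime of dimension $d\ge2$ and finite volume. Let $B$ ("inside") and $U$ ("after") be open future sets, with boundaries $H$ and $\Sigma$. We assume that the cut $\mathcal J=H\cap\Sigma$ is compact and nonempty, and that near it
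$$B=\{u>0\},\qquad U=\{v>0\},\qquad du\wedge dv\neq0,$$
with $u,v$ smooth and $H$ null. Thus $\Sigma$ may be spacelike, null, or partly each. For a black hole, $M$ can be any causally convex neighbourhood of the cut with finite volume. A tube $\mathcal N$ around $\mathcal J$ carries coordinates $(u,v,q)$, with $q\in\mathcal J$.

To discuss optimality we need a class of geometries, so we sprinkle into $g=e^{2f}g_0$ with $f$ smooth. Fix an auxiliary complete Riemannian metric.

- The class $\mathcal F_s$ consists of the $f$ whose derivatives of orders $0,\dots,s$ are bounded by 1.
- If $g_0,u,v$ are real analytic near the closure of $\mathcal N$, the class $\mathcal F_{\rm an}$ consists of the $f\in\mathcal F_1$ whose derivatives of order $j$ on $\mathcal N$ are bounded by $j!$ for all $j$, in fixed analytic charts $(u,v,q)$.

A reader interested in one spacetime may set $f=0$. Volumes, and the area $A$ of $\mathcal J$, refer to $g$. The positive constants $C,c$ may change from line to line and never depend on $\rho$ or $f$.

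We first arrange the successors of each element in a list. Let $\rho\,\hat t(x)$ be the number of elements preceding $x$. Let $\rho\,\hat V(a,x)$ be the number strictly between $a$ and $x$, taken to be zero unless $a\prec x$. Fix small positive thresholds $\alpha,\varepsilon,\omega$, each small enough given the preceding ones, as specified in Section 3. Put $\varphi(V)=e^{-1/(V-\omega)}$ for $V>\omega$, and $\varphi=0$ otherwise. For $x\prec y$ define
$$
\begin{aligned}
\hat w(a,x)&=\varphi(\hat V(a,x))\;\frac1\rho\sum_b\big(\varepsilon-\hat t(b)+\hat t(a)\big)_+\,\varphi(\hat V(x,b)),\\
\hat T(x,y)&=\frac1\rho\sum_a\hat w(a,x)\,\big[\hat V(a,y)-\hat V(a,x)\big].
\end{aligned}\tag{1}
$$
This is a clock: it measures how much later $y$ is than $x$, as seen from elements $a$ a short distance in the past. It is nondecreasing along the order. List the successors of $x$ as $y_1,y_2,\dots$ by increasing $\hat T$, breaking ties compatibly with the order. Our bounds hold for every way of breaking ties, so one may average over them.

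Call $x$ *eligible* if it lies in neither $B$ nor $U$, and has at least $\alpha\rho$ elements in both its past and its future. Our basic count is
$$N=\sum_{x\ \rm eligible}1_B(y_1)\,\big[1_U(y_2)-1_U(y_1)\big],\tag{2}$$
where an $x$ with fewer than two successors contributes zero. Each nonzero term is a link $x\prec y_1$ crossing the horizon. It counts $+1$ if the step from $y_1$ to $y_2$ passes from before $\Sigma$ to after it, and $-1$ in the reverse case. Were $\Sigma$ a level surface of the clock, only the sign $+1$ would occur, and we would be counting the molecules of [3].

Now coarse-grain to a length $L\ge l$. Keep each element with probability $p=(l/L)^d$, obtaining a sprinkling $\mathcal C'$ of density $\lambda=L^{-d}$. Evaluate (2) on $\mathcal C'$, retaining the eligibility and the list order from $\mathcal C$. The average over coarse-grainings is a function of $\mathcal C$ alone:
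$$N_L=\sum_{x\ \rm eligible}\ \sum_{i<j}p^3(1-p)^{j-2}\,1_B(y_i)\big[1_U(y_j)-1_U(y_i)\big].$$
We normalize it by
$$A_L=\frac{L^{d-2}N_L}{\gamma_d},\qquad \gamma_d=\frac{\Gamma(1+2/d)}{(d+1)\,\kappa^{2/d}},\tag{3}$$
where $\kappa$ is the volume of a solid light cone of unit height in Minkowski space. Finally, we combine $k$ scales:
$$\hat A=\sum_{j=1}^kc_j\,A_{j^2L},\qquad c_j=\prod_{\substack{1\le i\le k\\ i\ne j}}\frac{i^2}{i^2-j^2}=\frac{2(-1)^{j-1}(k!)^2}{(k-j)!\,(k+j)!}.\tag{4}$$
Apart from fixed parameters, $\hat A$ uses only the order and the division of the elements into inside/outside and before/after.

**Theorem.** *For all sufficiently large $\rho$ the following hold.*

**(a)** *Let $s\ge1$ be an integer with $2s+2\ge d$. Take $k=s$ and $L=\rho^{-1/(2s+2)}$. Then for all $f\in\mathcal F_s$,*
$$\langle|\hat A-A|\rangle\le C\rho^{-s/(2s+2)}.$$

**(b)** *In the analytic case, take $k=\lceil\Lambda\rceil$ and $L=\Lambda^{-5}$. Then for all $f\in\mathcal F_{\rm an}$,*
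$$\langle|\hat A-A|\rangle\le C\rho^{-1/2}\log^5\rho .$$

**(c)** *Let $d\ge3$, and let $\tilde A$ be any function of the sprinkling, even one that uses the positions of the points. Then*
$$\sup_{\mathcal F_s}\langle|\tilde A-A|\rangle\ge c\rho^{-s/(2s+2)},\qquad \sup_{\mathcal F_{\rm an}}\langle|\tilde A-A|\rangle\ge c\rho^{-1/2}\log\rho .$$

In four dimensions $S=A\rho^{1/2}$, which gives the statements of the abstract.

We begin the proof with an idealized count. Let $t(x)$ be the volume of $I^-(x)$, and $V(a,x)$ that of $I(a,x)=I^+(a)\cap I^-(x)$. Define $w$ and $T$ by removing the hats in (1) and replacing each $\rho^{-1}\sum$ by a volume integral. Write $|x-y|$ for the auxiliary distance truncated at 1, and similarly for distances to sets. Section 3 establishes three facts, in which $s=1$ is understood for $\mathcal F_{\rm an}$.

**(T1)** There is a fixed compact set $K$ containing every point whose past and future both have volume at least $\alpha/2$. On a fixed neighbourhood of $\mathcal J$ both volumes exceed $2\alpha$.

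**(T2)** For $x\in K$ and $y$ near $x$, the function $T$ has uniformly bounded derivatives through order $s+1$, and its gradient in $y$ is uniformly timelike. For all $y\in J^+(x)$,
$$c|x-y|\le T(x,y)\le C|x-y|.$$

**(T3)** For $f\in\mathcal F_{\rm an}$ and $x,y$ near each other and near $\mathcal J$, the function $T$ is *Gevrey*. By this we mean that its derivatives of order $j$ are bounded by $C^{j+1}(j!)^2$.

Let $N^0(\mathcal C')$ be (2) evaluated on $\mathcal C'$, with $T$ in place of $\hat T$ and with the sum over all $x\in\mathcal C'\cap K$ outside $B\cup U$. Put
$$A^0_L=\gamma_d^{-1}L^{d-2}\langle N^0(\mathcal C')\,|\,\mathcal C\rangle,\qquad F(L)=\langle A_L^0\rangle .$$
The function $F$ does not depend on $\rho$.

### 2.1 The mean

We claim that there are numbers $a_j$, independent of $L$, such that for small $L$
$$
\Big|F(L)-A-\sum_{j=1}^{k-1}a_jL^j\Big|\le
\begin{cases}CL^s,& f\in\mathcal F_s,\ k=s,\\ (Ck^2L)^k,& f\in\mathcal F_{\rm an},\ k\ge1.\end{cases}\tag{5}
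$$

*Coordinates on the future cone.* Label a point $y\in I^+(x)$ near $x$ by a radius $r$, defined by
$$r^d=\operatorname{vol}\{z\in I^+(x):T(x,z)<T(x,y)\},$$
and by a direction $\theta$ in the unit $(d-1)$-ball. The direction is defined by $y=\exp_x\sigma(e_0+\theta^ie_i)$, using the exponential map and a local orthonormal frame of $g_0$. We will need that, in local coordinates,
$$y=x+rZ(x,r,\theta),\qquad dV_y=m(x,r,\theta)\,d(r^d)\,d\theta,\tag{6}$$
where $Z$ and $m$ are $C^s$ up to $r=0$, and $m$ is a probability density in $\theta$.

To see this, use (T2) to solve $T=h$ for $\sigma$. The solution is $C^{s+1}$ and vanishes at $h=0$, so $\sigma/h$ is $C^s$. Hence $dV_y=h^{d-1}n(x,h,\theta)\,dh\,d\theta$, with $n$ positive and $C^s$. Integrating gives $r=h\,n_1(x,h)$, with $n_1$ positive and $C^s$. The ratio $\eta=h/r$ solves $\eta\,n_1(x,r\eta)=1$, and so it is $C^s$ by the implicit function theorem. This proves (6), with $m=n/\!\int n\,d\theta$.

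The first two successors of $x$ in $\mathcal C'$ therefore have radii $LR_1$ and $LR_2$, where $R_1^d<R_2^d$ are the first two points of a unit Poisson process on the half line. Given the radii, their directions are independent, with densities $m$. This description holds while $LR_2<r_*$, for a small fixed $r_*$, and the law of the radii is the same for every $x$. The Mecke formula [10], which converts expected sums over Poisson points into integrals, gives
$$\langle N^0\rangle=\lambda\big\langle G(LR_1,LR_2)-G_0(LR_1)\,;\,LR_2<r_*\big\rangle+O\big(\lambda\operatorname{Prob}(LR_2\ge r_*)\big).\tag{7}$$
Here
$$G(r_1,r_2)=\int_{K\setminus(B\cup U)}dV_x\int m_1\,d\theta_1\int m_2\,d\theta_2\;1_B(y_1)\,1_U(y_2),$$
and $G_0(r)$ is the same expression with a single point $y_1=y_2$ and a single angular integral.

*Integration across the cut.* Transversality and compactness imply
$$|x-\mathcal J|\le C\max\big(|x-H|,\,|x-\Sigma|\big)\qquad(x\in K).\tag{8}$$
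So only points $x=(u,v,q)$ close to $\mathcal J$ contribute to $G$. By (6), $u(y_1)=u+r_1P$ and $v(y_2)=v+r_2Q$, with $P$ and $Q$ of class $C^s$. Because $B$ and $U$ are future sets, the indicator of the event $x\notin B\cup U$, $y_1\in B$, $y_2\in U$ is
$$
[\Theta(u+r_1P)-\Theta(u)]\,[\Theta(v+r_2Q)-\Theta(v)]
=r_1r_2PQ\int_0^1\!\!\int_0^1\delta(u+\mu r_1P)\,\delta(v+\nu r_2Q)\,d\mu\,d\nu ,
$$
where $\Theta$ is the step function. For small $r_*$, the map $(u,v)\mapsto(u+\mu r_1P,\,v+\nu r_2Q)$ is $C^1$-close to the identity. Let $\Delta$ be its Jacobian. Mollifying $\Theta$ justifies integrating out the delta functions, and we obtain $G=r_1r_2\Phi(r_1,r_2)$ with
$$\Phi=\int_{\mathcal J}dq\int d\theta_1\,d\theta_2\,d\mu\,d\nu\;\frac{\sqrt{-g}\;m_1m_2\,PQ}{\Delta}.\tag{9}$$
The integrand is evaluated at the unique zero of the map. We divide $\mathcal J$ into finitely many pieces to accommodate charts and frames. In the same way $G_0=r^2\Phi_0(r)$.

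The zero of the map and the numerator in (9) are $C^s$ in $(r_1,r_2)$. In $\Delta$, every factor that is only $C^{s-1}$ comes multiplied by $r_1$ or $r_2$. Thus $\Phi$ and $\Phi_0$ are polynomials of degree less than $s$, up to remainders $O(r_2^s)$.

For $f\in\mathcal F_{\rm an}$ we can say more. We built $\Phi$ and $\Phi_0$ from $T$ and analytic functions by finitely many operations. These were products, compositions, derivatives, integrals over compact sets, and nondegenerate implicit functions. (Division by a variable is included, since $\psi(h)/h=\int_0^1\psi'(\tau h)\,d\tau$ when $\psi(0)=0$.) Each operation preserves the Gevrey property, with constants controlled by those of the data [11]. The Taylor remainders of order $k$ are therefore at most $C^kk!\,r_2^k$.

Now insert the Taylor polynomials into (7) and remove the restriction $LR_2<r_*$. On the excluded event we have $1\le LR_2/r_*$, so this step and the error term of (7) cost no more than the Taylor remainder. The total remainder in $F$ is at most $CL^s\langle R_2^{s+2}\rangle$ in the first case, and $C^kk!\,L^k\langle R_2^{k+2}\rangle$ in the second. Since $\langle R_2^{k+2}\rangle=\Gamma(2+(k+2)/d)\le(Ck)^k$, this proves (5) apart from the value of the constant term.

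*The constant term.* At $r=0$ the cone is flat, and $Z$ is distributed as $\kappa^{-1/d}(\mathbf n+\beta)$. Here $\mathbf n$ is the future unit normal to the level surface of $T(x,\cdot)$, and $\beta$ is uniform in the unit ball orthogonal to $\mathbf n$. Hence
$$\langle\beta^a\rangle=0,\qquad\langle\beta^a\beta^b\rangle=\frac{g^{ab}+\mathbf n^a\mathbf n^b}{d+1}.$$
The gradient $\nabla u$ is null on $H$, so on $\mathcal J$ the volume element is $du\,dv\,dA/|\nabla u\cdot\nabla v|$. Moreover $\nabla u\cdot\nabla v<0$, the two gradients being causal, equally oriented and independent. Setting
$$X=\int_{\mathcal J}\frac{du(\mathbf n)\,dv(\mathbf n)}{|\nabla u\cdot\nabla v|}\,dA,$$
we find
$$\Phi(0,0)=\kappa^{-2/d}X,\qquad \Phi_0(0)=\kappa^{-2/d}\,\frac{(d+2)X-A}{d+1}.$$
The ratio $(R_1/R_2)^d$ is uniform on $[0,1]$ and independent of $R_2$, whence
$$\langle R_1^2\rangle=\Gamma(1+2/d),\qquad\langle R_1R_2\rangle=\frac d{d+1}\,\Gamma(2+2/d)=\frac{d+2}{d+1}\,\Gamma(1+2/d).$$
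All dependence on the clock and on the tilt of $\Sigma$ resides in $X$, and it cancels:
$$\langle R_1R_2\rangle\,\Phi(0,0)-\langle R_1^2\rangle\,\Phi_0(0)=\gamma_dA .$$
This completes the proof of (5). As a check, (3) gives $\gamma_2=1/3$, $\gamma_3=\frac14(3/\pi)^{2/3}\Gamma(5/3)$ and $\gamma_4=\sqrt3/10$. These are the three values computed by another route in [3].

### 2.2 The fluctuations

Next we show that
$$\operatorname{Var}A_L^0\le\frac{C}{\rho L^2}.\tag{10}$$
The Poincaré inequality for a Poisson process [10] states that $\operatorname{Var}Y\le\rho\int\langle(D_zY)^2\rangle\,dV_z$, where $D_zY$ is the change in $Y$ caused by adding a point at $z$. An added point survives the coarse-graining with probability $p$, so
$$D_z\langle N^0|\mathcal C\rangle=p\,\langle D_zN^0|\mathcal C\rangle .$$
By Jensen's inequality,
$$\operatorname{Var}A^0_L\le CL^{2d-4}\rho p^2\int\langle(D_zN^0)^2\rangle\,dV_z .\tag{11}$$

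For $x\in K$, define the *reach* of $x$ as the supremum of $|x-y|$ over $y\in J^+(x)$ with $T(x,y)\le T(x,y_2)$. Here $y_2$ is the second successor in $\mathcal C'$, and we set the reach to 1 if there is none. Adding points cannot increase the reach. By (T2), a reach of at least $h$ requires that a region of volume $ch^d$ contain at most one point of $\mathcal C'$. This has probability at most $Ce^{-c(h/L)^d}$.

By (8), the term of $x$ in $N^0$ vanishes unless $|x-\mathcal J|$ is at most $C$ times the reach. It is unaffected by $z$ unless $|x-z|$ is at most the reach. Consequently, the term of $x$ can change only if its reach is at least $c(|x-z|+|z-\mathcal J|)$. This event has probability at most
$$\pi_z(x)=C\exp\Big[-c\,\frac{|x-z|^d+|z-\mathcal J|^d}{L^d}\Big].$$
For two points $x,x'$, the joint probability is at most $\sqrt{\pi_z(x)\pi_z(x')}$. By monotonicity of the reach, this remains true when $x$ and $x'$ are adjoined to $\mathcal C'$. The term of $z$ itself is present only for $z\in K$, and is nonzero with probability at most $\pi_z(z)$. Each term changes by at most 2, so the Mecke formula gives
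$$\langle(D_zN^0)^2\rangle\le C\Big[\pi_z(z)+\lambda\!\int_K\pi_z\,dV+\Big(\lambda\!\int_K\sqrt{\pi_z}\,dV\Big)^2\Big]\le Ce^{-c(|z-\mathcal J|/L)^d}.$$
Since $\mathcal J$ has codimension two and $M$ has finite volume, the integral of this over $z$ is at most $CL^2$. Substituting in (11), with $p=1/(\rho L^d)$, yields (10).

## 3 On the ordering of the successors

Two things about the clock remain to be shown: that $T$ has the properties (T1)–(T3), and that $\hat T$ is a good enough substitute for it.

### 3.1 The continuum clock

Volumes for $g$ and $g_0$ differ by a factor of at most $e^d$, so all the choices below can be made independently of $f$.

Choose $\alpha$ so that the second half of (T1) holds. Take a compact $K_0$ whose complement has volume less than $\alpha/2$. Then $K=J^+(K_0)\cap J^-(K_0)$ is compact by global hyperbolicity, and it satisfies the first half.

Cover $K$ by finitely many causally convex open sets, each contained in a convex normal neighbourhood. In the analytic case, arrange that those near $\mathcal J$ lie in $\mathcal N$. Choose $r_0$ so that the ball of radius $2r_0$ about any $x\in K$ lies in one of these sets. The function $t$ is continuous and strictly increasing along causal curves [12]. By compactness we can choose $\varepsilon$ so that, whenever $z$ is causally related to $x\in K$,
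$$|t(z)-t(x)|\le2\varepsilon\quad\Longrightarrow\quad|x-z|<r_0.\tag{12}$$
Every $x\in K$ lies in some interval $I(a,b)$ with $t(b)-t(a)<\varepsilon/2$. By compactness again, $\int w(a,x)\,dV_a\ge c$ on $K$ once $\omega$ is small enough.

Now let $a$ and $y$ be timelike related within one of our neighbourhoods. Each future null ray from $a$ meets the past light cone of $y$ exactly once. It does so transversally, since otherwise a single null geodesic would join $a$ to $y$. The same holds with the roles reversed. Thus the boundary of $I(a,y)$ is covered by two maps of $[0,1]\times S^{d-2}$ that depend smoothly on $(a,y)$.

The first derivatives of $V(a,y)$ are fluxes through this boundary. They are therefore integrals, over a fixed compact set, of smooth functions times the volume factor $e^{d\cdot f}$. It follows that $V$ is $C^{s+1}$, uniformly on compact sets of such pairs. When $f\in\mathcal F_{\rm an}$, it is uniformly analytic near $\mathcal J$.

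If $y$ is displaced by $\xi$, a generator of its past cone with future tangent $\mathbf k$ moves along a Jacobi field whose product with $\mathbf k$ is constant. The flux is thus an integral of $-g(\mathbf k,\xi)$ over all null directions, with positive weight. So the gradient of $V(a,\cdot)$ is timelike.

By (12) and the cutoff $\varphi$, only a compact set of these pairs enters $w(a,x)$, and $T(x,y)$ for $y$ near $x$. The factor $(\varepsilon-t(b)+t(a))_+$ need not be smooth, but it does not depend on $x$ or $y$. We may therefore differentiate under the integrals. This gives the regularity in (T2), and it gives (T3) because $\varphi$ is Gevrey.

The gradient of $T$ in $y$ is a positive superposition of uniformly timelike gradients, with total weight at least $c$. Integrating it along causal curves gives the inequalities of (T2) near $x$. They extend to all of $J^+(x)$ because $T$ is bounded and nondecreasing along causal curves.

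### 3.2 The discrete clock

For a function $0\le\psi\le C$, Bernstein's inequality for Poisson sums gives
$$\Big|\frac1\rho\sum_{\mathcal C}\psi-\int\psi\,dV\Big|\le C\Big(\sqrt{\tfrac\Lambda\rho\textstyle\int\psi\,dV}+\frac\Lambda\rho\Big),\tag{13}$$
except with probability $\rho^{-20}$. We apply it to the indicators of $M$, $I^\pm(x)$, $I(a,x)$ and $I(a,y)\setminus I(a,x)$, and to the integrands defining $w(a,x)$ and $T(x,y)$. Each depends on at most three elements of $\mathcal C$. By the Mecke formula, (13) holds for all of them simultaneously, except with probability $O(\rho^{-17})$. The exceptional event contributes negligibly, since our counts are bounded by $|\mathcal C|$.

Off that event, $\hat t-t$ and $\hat V-V$ are $O(\sqrt{\Lambda/\rho})$. So is $\hat w-w$, because the weights are Lipschitz in $t$ and $V$. By (T1), every eligible element lies in $K$, and every element near $\mathcal J$ and outside $B\cup U$ is eligible.

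Let $x\in K$, $x\prec y$, and write $T=T(x,y)$. If $w(a,x)$ or $\hat w(a,x)$ is nonzero, then $V(a,x)\ge\omega/2$ and $t(x)-t(a)\le2\varepsilon$. For such $a$, Section 3.1 gives
$$V(a,y)-V(a,x)\le C|x-y|\le CT .$$
Now make three replacements in (1): the increment of $\hat V$ by that of $V$, then $\hat w$ by $w$, and then the sum by an integral. By (13), and because $T$ is bounded, each costs at most the right hand side of
$$|\hat T-T|\le C\big(\sqrt{T\Lambda/\rho}+\Lambda/\rho\big).\tag{14}$$
It matters here that the error decreases as $y$ approaches $x$.

Suppose that $l\le L\le1/\Lambda$. Let $T_1<T_2<T_3$ be the first three values of $T$ among the successors of $x$ in $\mathcal C'$. Put $h=L(C_0\Lambda)^{1/d}$, with $C_0$ so large that $T_3\le h$ except with probability $\rho^{-10}$. Put $\delta=C\sqrt{h\Lambda/\rho}$, and note that $\delta/h\to0$. By (14), successors with $T\le2h$ have $|\hat T-T|\le\delta/2$, and all others have $\hat T>3h/2$.

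Hence, when $T_3\le h$, the first two successors according to either clock lie within $Ch$ of $x$. By (8), the terms of $x$ in both counts then vanish unless $|x-\mathcal J|\le Ch$. The two terms also agree unless $T_2-T_1$ or $T_3-T_2$ is at most $\delta$.

The values of $T$ form a Poisson process whose intensity on $[0,2h]$ is at most $C\lambda h^{d-1}$. So such a near tie has probability at most $C\lambda h^{d-1}\delta$. The expected number of $x\in\mathcal C'$ within $Ch$ of $\mathcal J$ is at most $C\lambda h^2$. Averaging over coarse-grainings cannot increase the mean absolute difference of the counts, and therefore
$$\langle|A_L-A_L^0|\rangle\le CL^{d-2}\cdot\lambda h^2\cdot\lambda h^{d-1}\delta=\frac{C\Lambda^{3/2+3/(2d)}}{\sqrt{\rho L}}\le\frac{C\Lambda^{9/4}}{\sqrt{\rho L}}.$$
Together with (10), this gives
$$\langle|A_L-F(L)|\rangle\le\frac C{\sqrt\rho}\Big(\frac1L+\frac{\Lambda^{9/4}}{\sqrt L}\Big)\qquad(l\le L\le1/\Lambda).\tag{15}$$

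## 4 On the accuracy of the count

### 4.1 Upper bounds

The $c_j$ in (4) are Lagrange interpolation weights. For every polynomial $P$ of degree less than $k$ they satisfy $\sum_jc_jP(j^2L)=P(0)$, so they remove all the terms $a_jL^j$ in (5). They also satisfy $|c_j|\le2$, whatever the value of $k$.

For both choices of $k$ and $L$ in the Theorem, the scales $j^2L$ lie in $[l,1/\Lambda]$. Summing (15) over them gives
$$\langle|\hat A-A|\rangle\le\frac C{\sqrt\rho}\Big(\frac1L+\frac{\Lambda^{9/4}\log(k+1)}{\sqrt L}\Big)+
\begin{cases}CL^s,&f\in\mathcal F_s,\\ 2k\,(Ck^4L)^k,&f\in\mathcal F_{\rm an}.\end{cases}$$

With $L=\rho^{-1/(2s+2)}$, both $L^s$ and $1/(L\sqrt\rho)$ equal $\rho^{-s/(2s+2)}$, and the middle term is smaller. This proves (a).

With $L=\Lambda^{-5}$ and $k=\lceil\Lambda\rceil$, the bracket is $O(\Lambda^5)$. The last term is at most $2k(C/\Lambda)^k$, which falls faster than any power of $\rho$. This proves (b).

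### 4.2 Lower bounds

We exhibit two geometries with different areas whose sprinklings cannot be reliably told apart. One is $f=0$. The other is
$$f=a\,\chi\,\frac{\sin bu}{bu}\,\frac{\sin bv}{bv},\qquad a=c_0\,b\,\rho^{-1/2},$$
where $b\ge1$, and $\chi$ is a fixed cutoff equal to 1 on $\mathcal N$ and supported in a slightly larger tube.

All derivatives of $(\sin x)/x$ are bounded by 1. The $C^s$ norm of $f$ is therefore at most $Cab^s$, and on $\mathcal N$ its coordinate derivatives of order $j$ are at most $ab^j\le ae^bj!$. For $b=\rho^{1/(2s+2)}$ and small $c_0$, this places $f$ in $\mathcal F_s$. For $b=\Lambda/4$ and large $\rho$, it places $f$ in $\mathcal F_{\rm an}$.

The two geometries have the same causal order and the same $B$ and $U$. Since $f=a$ on $\mathcal J$, their areas satisfy $A_1=e^{(d-2)a}A_0$. The laws $P_0,P_1$ of the two Poisson processes have overlap
$$\int\sqrt{dP_0\,dP_1}=\exp\Big[-\frac\rho2\int\big(e^{d\cdot f/2}-1\big)^2dV_{g_0}\Big]\ge e^{-C\rho a^2/b^2}\ge c,$$
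because $(\sin x)/x$ is square integrable. By the Cauchy–Schwarz inequality, $\int\min(dP_0,dP_1)\ge c^2/2$. For any $\tilde A$ it follows that
$$\langle|\tilde A-A_0|\rangle_0+\langle|\tilde A-A_1|\rangle_1\ge(A_1-A_0)\int\min(dP_0,dP_1)\ge c'(d-2)\,a .$$
The two choices of $b$ give the two statements of (c). This completes the proof of the Theorem.

## 5 Summary and Discussion

In four dimensions, the case $s=1$ of the Theorem has $L=l$ and involves no coarse-graining. It says that the integer (2) obeys
$$N=\frac{\sqrt3}{10}\,\frac A{l^2}+O\Big(\frac1l\Big),$$
with the error understood in mean absolute value. This is an area law of the form anticipated in [1], valid for a single sprinkling and for null as well as spacelike $\Sigma$. Part (c) shows that its error of order $\sqrt S$ is the best possible if only one derivative of the geometry is controlled.

With more smoothness the causal set does much better. For any smooth geometry the error can be made smaller than any given power of $S$. For an analytic one it is $O(\log^5S)$. The analytic case includes Schwarzschild and Kerr, and also the expanding horizon in the flat region inside a collapsing shell, which was the nonequilibrium example of [1]. In particular, any two fixed analytic cuts of a Kerr horizon yield values of $\hat A/l^2$ that agree to $O(\log^5S)$, even if one is defined by a null hypersurface and the other by a spacelike one.

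The dimension four is a borderline. In the analytic case the optimal error in $A/l^{d-2}$ is $\rho^{1/2-2/d}$, up to logarithms. It tends to zero for $d=3$ and grows as a power for $d\ge5$. For $d=4$ it lies between $\log S$ and $\log^5S$. Its lower end has the same order as the logarithmic corrections expected in the entropy itself.

The result has limitations. The count carries signs and weights, so it measures the entropy without being a literal tally of horizon molecules, and like its predecessors it is kinematical. The thresholds $\alpha,\varepsilon,\omega$ must be small relative to the geometry, although their values do not affect the limit or the rates. The cut must avoid creases and caustics of the horizon. We have not determined the optimal power of the logarithm.

Finally, the metrics compared in Section 4.2 need not satisfy the Einstein equations. Repeating that argument with the constant $f=\rho^{-1/2}$ shows that, in a four dimensional region of finite volume, an error of order one in $S$ is unavoidable even among vacuum solutions. Whether the field equations allow all the logarithms to be removed remains open.
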